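\documentclass[a4paper,10pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\CH}{\mathcal H}
\newcommand{\CF}{\mathcal F}
\newcommand{\CK}{\mathcal K}
\newcommand{\CN}{\mathcal N}
\newcommand{\CO}{\mathcal O}
\newcommand{\CT}{\mathcal T}
\newcommand{\CX}{\mathcal X}
\newcommand{\sh}{\mathsf h}
\newcommand{\sm}{\mathsf m}
\newcommand{\sr}{\mathsf r}
\newcommand{\sd}{\mathsf d}
\newcommand{\sP}{\mathsf P}
\newcommand{\sS}{\mathsf S}
\newcommand{\bZ}{\mathbf Z}

\title{Precise Laplace asymptotics for singular stochastic PDEs: General equations and degenerate minimisers}
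\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Friz and Klose expanded $\E[\exp(-F(u^\eps)/\eps^2)]$ in powers of $\eps$ for the 2D generalised Parabolic Anderson Model, assuming that the phase functional has a unique, non-degenerate minimiser. We prove precise Laplace asymptotics for a general class of subcritical singular stochastic PDEs, which includes $\Phi^4_3$ and generalised KPZ, with no assumption on the number or the degeneracy of the minimisers. To every order, the expectation equals a finite-dimensional Laplace integral. For analytic data this gives a complete expansion in rational powers of $\eps$ and powers of $\log\eps$. The main tool is a Taylor expansion in the noise intensity, which we deduce from the continuity of solution maps alone.
\end{abstract}

\tableofcontents

\renewcommand\thesection{I}
\section{Introduction}

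Subsection~\ref{s:history} recalls what is known about Laplace's method for Gaussian functionals and for singular equations. Subsection~\ref{s:equations} describes our class of equations, and subsection~\ref{s:results} states the results. Their sharpness and their limits are discussed in subsection~\ref{s:scope}. Subsection~\ref{s:organisation} outlines the proof.

\subsection{History and relation to other work}\label{s:history}

Let $u^\eps$ solve an equation driven by a small Gaussian noise $\eps\xi$, and let $T^\eps$ be its explosion time. For a functional $F$ of the solution on $[0,T]$, put
\begin{equation}
J(\eps):=\E\Big[\exp\Big(-\frac{F(u^\eps)}{\eps^2}\Big)\mathbf 1_{T^\eps>T}\Big].
\end{equation}
Large deviations give $\eps^2\log J(\eps)\to-\sm$, where $\sm$ is the minimum of a phase functional on the Cameron--Martin space. Precise Laplace asymptotics describe the prefactor $e^{\sm/\eps^2}J(\eps)$.

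For non-degenerate minimisers, the prefactor was expanded by Schilder \cite{Schi} for Brownian motion, by Azencott \cite{Az} and Ben Arous \cite{BA} for diffusions, and by Inahama and Kawabi \cite{IK} and Inahama \cite{In} for rough differential equations. Degenerate minimisers were studied by Ellis and Rosen \cite{ER1,ER2} for smooth functionals of a Gaussian measure, by Bolthausen \cite{Bol} for sums of independent vectors, and by Kusuoka and Stroock \cite{KS} within Malliavin calculus. The idea of integrating out all but finitely many directions comes from these works. Their theorems do not cover the solution of a singular equation, which is a discontinuous function of the noise and may explode.

For singular stochastic PDEs, large deviations are due to Hairer and Weber \cite{HW} and, for general equations, to Bailleul, Hoshino and Takano \cite{BHT}. The first precise result is that of Friz and Klose \cite{FK}. For the 2D generalised Parabolic Anderson Model (gPAM) they prove
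\begin{equation}\label{e:FK}
J(\eps)=e^{-\sm/\eps^2}\big(a_0+\eps a_1+\dots+\eps^Na_N+o(\eps^N)\big)
\end{equation}
if the minimiser is unique and non-degenerate, and they note that finitely many such minimisers can be allowed. Klose \cite{Kl} then computed $a_0$ for small $T$. Gess, Seong and Tsatsoulis \cite{GST} obtained a related expansion for the $\Phi^4_2$ measure. To our knowledge, \eqref{e:FK} has not been extended to other equations that need regularity structures, nor to degenerate minimisers.

The first of these extensions is left open in \cite{FK}. The obstacle named there is that Cameron--Martin translations are not known to act continuously on general models, and the suggested remedy is to show that the minimiser is smooth. We use no regularity of the minimisers. The second extension is needed in very simple situations. If the initial datum is constant and $F$ is invariant under spatial translations, then a minimiser that is not constant in space is never isolated.

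\subsection{The equations and their Cameron--Martin shifts}\label{s:equations}

Let $\xi$ be a stationary centred Gaussian field on $\R\times\T^d$ with finitely many components, possibly constant in time. We realise it as the canonical variable of an abstract Wiener space $(B,\CH,\mu)$, where $B$ embeds in a H\"older--Besov space with a polynomial weight in time. The norm of $\CH$ is $\|\cdot\|$.

In regularity structures \cite{Hai,BHZ,BCCH}, the solution of a semilinear system of stochastic heat equations is written as $u=\tilde u+v$. Here $\tilde u$ is an explicit stationary process, possibly zero, and $v$ is the reconstruction of the solution $U=(U_i)$ of a fixed-point problem. We consider problems of the form
\begin{equation}\label{e:fp}
U_i=\mathcal P_i\mathbf 1_+\sum_{a\in I_i}f_a(U^a)\,M_a(U)\,Y_a+\mathcal Gv_{0,i},
\end{equation}
with finite index sets $I_i$. The symbol $U^a$ is a list of spatial derivatives $D^\beta U_j$, and $M_a(U)$ is a product of such derivatives. The factor $Y_a$ is either a tree $\sigma$ fixed by the structure group, or the Taylor lift of $\varrho*\Pi\sigma$ for such a tree and a test function $\varrho$. The last term is the heat flow of the initial datum $v_0\in\mathcal C^\eta$. The remaining notation is recalled in appendix~\ref{a:rs}.

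Fix $T>0$ and a Banach space $\CX$ in which $C([0,T];\mathcal C^\eta)$ embeds continuously. We assume the following throughout.
\begin{enumerate}[label=(E\arabic*)]
\item The usual power counting for local well-posedness holds; see subsection~\ref{a:power}. We write $k_0$ for the number of derivatives of the $f_a$ that well-posedness requires.
\item For any finite number of independent copies of $\xi$, the BPHZ models of the mollified noises converge in $L^2$ on compact sets. We call the limit for one copy $\hat Z$.
\item At intensity $\eps$, we have $(v_0,\tilde u)=\sum_j\eps^jy_j(\xi)$. The sum is finite, and $y_j$ is a limit in $L^2(\mu;\mathcal C^\eta\times\CX)$ of continuous polynomials on $B$ of degree at most $j$ and of parity $(-1)^j$.
\end{enumerate}
The BPHZ theorems \cite{CH,HS} give (E2), since their hypotheses on degrees and covariances are unaffected by taking copies. (A noise constant in time is treated as a field on $\T^d$.) Examples with white noise are gPAM in two and three dimensions, the generalised KPZ equation, and $\Phi^4_3$ with a deterministic initial datum; see subsection~\ref{a:power}.

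An \emph{input} is a triple $z=(Z,v_0,\tilde u)$ in which $Z$ is an admissible model. The solution map $\Phi(z)=\tilde u+v\in\CX$ is continuous on the open set of inputs whose lifetime exceeds $T$. The renormalised solution is $u^\eps:=\Phi(\delta_\eps\hat Z,\sum_j\eps^jy_j)$, where $\delta_\eps$ multiplies each noise symbol by $\eps$.

We also need the solution driven by $\eps\xi+h$, for all $h\in\CH$ at once. Given a set $\Omega_0\subseteq B$ invariant under translation by $\CH$, a \emph{gauge} is a Borel function $\CN:\Omega_0\to[1,\infty)$ with
\begin{equation}\label{e:gauge}
\CN(\omega+k)\le C(\CN(\omega)+\|k\|),\qquad k\in\CH .
\end{equation}
The next statement is proved in appendix~\ref{a:shift}.

\begin{proposition}\label{p:shift}
There are a symmetric, $\CH$-invariant Borel set $\Omega_0$ of full measure, gauges $\CN_1\le\CN_2\le\dots$, and a Borel family of inputs $z(\eps,h,\omega)$, indexed by $\R\times\CH\times\Omega_0$, with these properties.
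\begin{enumerate}[label=(\roman*)]
\item $z(\eps,0,\cdot)$ is almost surely the input that defines $u^\eps$, and
\begin{equation}\label{e:shift}
z(\eps,h,\omega+k)=z(\eps,h+\eps k,\omega),\qquad z(-\eps,h,-\omega)=z(\eps,h,\omega).
\end{equation}
\item $z$ is a polynomial of bounded degree in $(\eps,h)$. For $\|h\|\le R$, the coefficient of $\eps^j$ has norm at most $C_R\,\CN_1(\omega)^j$.
\item $z(0,h):=z(0,h,\omega)$ does not depend on $\omega$, and is weak-to-norm continuous on balls of $\CH$. Its model is a limit of canonical lifts of mollifications of $h$.
\end{enumerate}
\end{proposition}

We set $u(\eps,h,\omega):=\Phi(z(\eps,h,\omega))$ and $w_h:=\Phi(z(0,h))$. Thus $w_h$ solves the deterministic equation driven by $h$. Let $\CH_T$ be the open set of $h$ for which its lifetime exceeds $T$.

\subsection{Main results}\label{s:results}

For $F:\CX\to\R$ and $h\in\CH_T$, let
\[
G(h):=F(w_h),\qquad \CF(h):=G(h)+\tfrac12\|h\|^2,\qquad \sm:=\inf_{\CH_T}\CF,\qquad \CK:=\{\CF=\sm\}.
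\]
We write $C^{n,1}$ for maps with $n$ Fr\'echet derivatives, the last of them Lipschitz. Given $N\ge0$, our hypotheses are:
\begin{enumerate}[label=(A\arabic*)]
\item $F$ is continuous and bounded below.
\item $\CH_T\neq\emptyset$, and $\frac12\|h\|^2+\inf F>\sm$ for every $h\notin\CH_T$.
\item The $f_a$ are $C^{N+3+k_0}$, and $F$ is locally $C^{N+2,1}$ near $\{w_h:h\in\CK\}$.
\end{enumerate}
Hypothesis (A2) is automatic if the deterministic equation never explodes, as for 2D gPAM with bounded nonlinearity \cite[App.~B]{FK} and for $\Phi^4_3$ \cite{HW}. We call the data \emph{smooth}, or \emph{analytic}, if the functions in (A3) are $C^\infty$, or real analytic.

Let $V\subseteq\CH$ be a finite-dimensional subspace, with orthogonal projection $\sP$. We call $V$ \emph{admissible} if $\sP$ is injective on $\CK$ and $D^2\CF(h)[k,k]>0$ for all $h\in\CK$ and $0\ne k\in V^\perp$. Let $\mu^\perp$ be the centred Gaussian measure on $B$ with Cameron--Martin space $V^\perp$, and $\E^\perp$ its expectation. Finally, put
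\[
G_j(h,\omega):=\frac1{j!}\,\partial_\eps^j\big|_{\eps=0}F(u(\eps,h,\omega)).
\]

\begin{thm}[Precise Laplace asymptotics]\label{t:main}
Assume (A1)--(A3). Then $\CK$ is non-empty and compact, $\CF$ is $C^{N+2}$ near $\CK$, and admissible subspaces exist. Fix one, of dimension $\nu$.

There are an open set $\CO\subseteq V$ containing $\sP\CK$ and a $C^{N+1}$ map $\sh:\CO\to\CH$ such that $\sP\sh(x)=x$, $\nabla\CF(\sh(x))\in V$, and $\sh(\sP h)=h$ for $h\in\CK$. Put $\varphi:=\CF\circ\sh-\sm$. There are continuous functions $A_j$ on $\CO$ such that, for every $\chi\in C_c^\infty(\CO;[0,1])$ equal to $1$ near $\sP\CK$,
\begin{equation}\label{e:main}
J(\eps)=\big(1+O(\eps^{N+1})\big)\,\frac{e^{-\sm/\eps^2}}{(2\pi\eps^2)^{\nu/2}}\int_{\CO}\chi(x)\,e^{-\varphi(x)/\eps^2}\sum_{0\le 2j\le N}\eps^{2j}A_j(x)\,dx .
\end{equation}
Moreover:
\begin{enumerate}[label=(\alph*)]
\item The $A_j$ are given by \eqref{e:Aj}. The restriction $Q_x$ of the form $D^2G(\sh(x))$ to $V^\perp$ is Hilbert--Schmidt, and
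\[
A_0(x)=e^{-\E^\perp G_2(\sh(x),\cdot)}\,\det{}_2(\mathrm{Id}+Q_x)^{-1/2}>0 .
\]
\item For smooth data, $\varphi$ and all $A_j$ are smooth and independent of $N$.
\item For analytic data, $\varphi$ is analytic and $|A_j|\le C^{j+1}j!$ on $\operatorname{supp}\chi$. There are $c,c'>0$ such that, if the sum runs over $j\le c\eps^{-2}$, the relative error in \eqref{e:main} is $O(e^{-c'/\eps^2})$.
\end{enumerate}
\end{thm}

\begin{remark}
If the minimiser is unique and non-degenerate, then $V=\{0\}$ is admissible and \eqref{e:main} becomes \eqref{e:FK}. For 2D gPAM one can take $k_0=3$, so the hypotheses of the main theorem of \cite{FK} imply (A1)--(A3). In that case we find in addition that the odd coefficients vanish.
\end{remark}

The finite-dimensional integral can be evaluated by classical methods. For $h\in\CK$, let $\sr(h):=\dim\ker D^2\CF(h)$, and let $\sr:=\max_\CK\sr(h)$. This number is at most $\nu$.

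\begin{cor}\label{c:main}
Assume (A1) and (A2), and let the data be smooth.
\begin{enumerate}[label=(\roman*)]
\item For small $\eps$, we have $c\,\eps^{-\sr/2}\le e^{\sm/\eps^2}J(\eps)\le C\eps^{-\sr}$. In particular, \eqref{e:FK} holds if and only if every minimiser is non-degenerate.
\item If $\CK$ is a manifold of dimension $\sr$, then $e^{\sm/\eps^2}J(\eps)\sim\eps^{-\sr}\sum_{j\ge0}a_j\eps^{2j}$ with $a_0>0$.
\item If the data are analytic, then, whatever $\CK$ is, there is an integer $q\geq1$ such that
\[
e^{\sm/\eps^2}J(\eps)\sim\sum_{j\ge0}\ \sum_{l=0}^{\max(\sr-1,0)}a_{j,l}\,\eps^{-\sr+j/q}\,|\log\eps|^l .
\]
The leading term is $a\,\eps^{-b}|\log\eps|^l$, with $a>0$ and a rational $b\in[\sr/2,\sr]$.
\end{enumerate}
Here $\sim$ denotes an asymptotic expansion to all orders.
\end{cor}

The analytic input is the following result. For gPAM, the expansion in $\eps$ that it implies is the second main theorem of \cite{FK}.

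\begin{thm}[Taylor expansion in the noise intensity]\label{t:taylor}
Let $h_0\in\CH_T$ and $n\ge1$, let the $f_a$ be $C^{n+k_0}$, and put $\CN:=\CN_{n+1}$. There are $\rho,C>0$ such that the following holds for all $\omega\in\Omega_0$.
\begin{enumerate}[label=(\alph*)]
\item The map $(s,h)\mapsto u(s/\CN(\omega),h,\omega)$ is defined for $|s|<\rho$ and $\|h-h_0\|<\rho$, and its $C^{n-1,1}$ norm is at most $C$.
\item If the $f_a$ are analytic and $\|h-h_0\|,\|k\|<\rho$, then $(s,t)\mapsto u(s/\CN(\omega),h+tk,\omega)$ extends holomorphically to $\{|s|<\rho,\ |t|<1\}$, with norm at most $C$.
\end{enumerate}
\end{thm}

\subsection{Sharpness and scope}\label{s:scope}

Theorem~\ref{t:main} cannot be made more explicit in general, because arbitrary finite-dimensional phases occur. Take gPAM with $g\equiv1$. Testing $u^\eps(T)$ against $\nu$ Fourier modes gives a continuous affine map $\ell:\CX\to\R^\nu$ for which $\ell(u^\eps)/\eps$ is standard normal. If $\varphi$ is smooth and $\varphi(x)-\frac12|x|^2$ is bounded below, then $F:=\varphi(\ell)-\frac12|\ell|^2$ gives
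\[
J(\eps)=(2\pi\eps^2)^{-\nu/2}\int_{\R^\nu}e^{-\varphi(x)/\eps^2}\,dx .
\]
The choices $\varphi=\sum_ix_i^4$ and $\varphi=(|x|^2-1)^2$ attain the two bounds in Corollary~\ref{c:main}(i). The choice $\varphi=x_1^2x_2^2+x_1^6+x_2^6$ gives $J\asymp\eps^{-1}|\log\eps|$, so logarithms do occur. If $\nu=1$, $\varphi=e^{-1/x^2}$ near $0$, and $\varphi>0$ elsewhere, then $J\asymp\eps^{-1}|\log\eps|^{-1/2}$. So analyticity cannot be dropped from (iii).

Two restrictions remain. If (A2) fails, the infimum may be approached by controls close to explosion, and we prove nothing in that case. Also, our results concern a fixed time horizon and say nothing about invariant measures.

\subsection{Organisation of the article}\label{s:organisation}

\begin{enumerate}[label=\textbf{(\arabic*)},wide=0pt]
\item \textbf{Localisation.} Section~\ref{s:loc} constructs $V$ and $\sh$, conditions on the component of the noise in $V$, and recentres the rest at $\sh(x)$. We use Borell's inequality, in the manner of Friz and Oberhauser \cite{FO}, and need no large deviation principle. \ $\triangleright$ (A1)--(A3)

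\item \textbf{Taylor expansion.} Section~\ref{s:taylor} proves Theorem~\ref{t:taylor}, independently of section~\ref{s:loc}. As in \cite{CFG,FK,Sch}, we add noise symbols for Cameron--Martin directions and move the intensity into the nonlinearity. As in \cite{FK}, we normalise the model by a dilation. Those works, and \cite[Sec.~8]{BH}, then use the implicit function theorem; see also \cite{Kal} for differentiability in the model. We use instead that difference quotients solve an equation of the same class. Its solution vanishes when the perturbing noises do, so continuity bounds it nearby. \ $\triangleright$ (E1)

\item \textbf{Local analysis.} Section~\ref{s:local} expands the conditional expectation uniformly in $x$, and completes the proofs of Theorem~\ref{t:main} and Corollary~\ref{c:main}.
\end{enumerate}
Appendix~\ref{a:rs} states what we use from regularity structures. Appendix~\ref{a:shift} proves Proposition~\ref{p:shift}. It combines Sch\"onbauer's device of independent copies of the noise \cite{Sch} with a maximal inequality over the Cameron--Martin ball.

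\renewcommand\thesection{\arabic{section}}
\setcounter{section}{0}

\section{Localisation around the set of minimisers and Cameron--Martin}\label{s:loc}

In this section and in section~\ref{s:local}, $\CN:=\CN_{N+4}$. We write $G(\eps,h,\omega):=F(u(\eps,h,\omega))$, with value $+\infty$ if the lifetime is at most $T$. This function inherits the identities \eqref{e:shift}.

\subsection{The minimisers and the finite-dimensional reduction}

\begin{lemma}\label{l:compact}
Suppose that $\eps_j\to0$, that $\sup_j\CN(\omega_j)<\infty$, and that
\[
\limsup_j\big(G(\eps_j,h_j,\omega_j)+\tfrac12\|h_j\|^2\big)\le\sm .
\]
Then a subsequence of $(h_j)$ converges in norm to a point of $\CK$. In particular, $\CK$ is non-empty and compact.
\end{lemma}

\begin{proof}
By (A1), the $h_j$ are bounded, so we may assume $h_j\rightharpoonup h$. Then $\frac12\|h\|^2+\inf F\le\sm$, and (A2) gives $h\in\CH_T$. By Proposition~\ref{p:shift}, $z(\eps_j,h_j,\omega_j)\to z(0,h)$, so $G(\eps_j,h_j,\omega_j)\to G(h)$. Hence
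\[
\sm\le G(h)+\tfrac12\|h\|^2\le G(h)+\tfrac12\limsup_j\|h_j\|^2\le\sm .
\]
So $h\in\CK$ and $\|h_j\|\to\|h\|$, which gives convergence in norm. For the last claim, take $\eps_j=0$.
\end{proof}

Let $\mathcal U\supseteq\CK$ be the open set of $h\in\CH_T$ for which $w_h$ lies in the open neighbourhood of (A3). By Theorem~\ref{t:taylor} with $n=N+3$, the function $G$ is locally $C^{N+2,1}$ on $\mathcal U$.

\begin{lemma}\label{l:admissible}
The operator $D^2G(h)$ is compact for $h\in\mathcal U$, and admissible subspaces exist.
\end{lemma}

\begin{proof}
Let $k_j\rightharpoonup0$ with $\|k_j\|\le1$. For small $t>0$, Proposition~\ref{p:shift}(iii) gives $G(h+tk_j)\to G(h)$. Taylor's formula then yields $\limsup_j|D^2G(h)[k_j,k_j]|\le Ct$. As $t$ is arbitrary, $D^2G(h)$ is compact.

Let $V_j$ be increasing finite-dimensional subspaces with dense union, with projections $\sP_j$. Since $\CK$ is compact and $D^2G$ is continuous, $\sup_\CK\|D^2G(h)(\mathrm{Id}-\sP_j)\|\to0$. So for large $j$ we have $D^2\CF(h)\ge\frac12$ on $V_j^\perp$, for all $h\in\CK$.

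Suppose that for infinitely many $j$ there are $h_j,h_j'\in\CK$ with $0\ne k_j:=h_j'-h_j\in V_j^\perp$. Then $k_j\to0$ by compactness of $\CK$. Since $\nabla\CF$ vanishes on $\CK$,
\[
0=\langle\nabla\CF(h_j')-\nabla\CF(h_j),k_j\rangle=D^2\CF(h_j)[k_j,k_j]+o(\|k_j\|^2),
\]
and the right-hand side is positive for large $j$. This is a contradiction.
\end{proof}

Fix an admissible $V$. The Hessian of $\CF$ is a compact perturbation of the identity, so its positivity on $V^\perp$ is coercivity, uniformly near $\CK$. Consider the $C^{N+1}$ map
\[
\Theta(h):=\sP h+(\mathrm{Id}-\sP)\nabla\CF(h).
\]
At points of $\CK$, its derivative is block triangular with invertible diagonal blocks. On $\CK$ it equals $\sP$, so it is injective there. A local diffeomorphism that is injective on a compact set is a diffeomorphism on a neighbourhood of that set.

We may therefore define $\sh(x):=\Theta^{-1}(x)$ for $x$ in a neighbourhood $\CO\subseteq V$ of $\sP\CK$. It has the properties listed in Theorem~\ref{t:main}. We shrink $\CO$ so that $\sh(\CO)\subseteq\mathcal U$ and, for some $c_0\in(0,1)$,
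\begin{equation}\label{e:coercive}
D^2G(\sh(x))[k,k]\ge-(1-c_0)\|k\|^2,\qquad x\in\CO,\ k\in V^\perp .
\end{equation}
Put $\psi(x):=\sh(x)-x\in V^\perp$. The function $\varphi$ is non-negative, its zero set is $\sP\CK$, and $\nabla\varphi(x)=\nabla\CF(\sh(x))$. In particular, $\varphi$ is $C^{N+2}$.

\subsection{Conditioning and recentring}

The measure $\mu$ is the convolution of $\mu^\perp$ with the standard Gaussian measure on $V$. Since $\Omega_0$ is $\CH$-invariant, $\mu^\perp(\Omega_0)=1$. By \eqref{e:shift},
\begin{equation}\label{e:fibre}
J(\eps)=\int_V\frac{e^{-\|x\|^2/2\eps^2}}{(2\pi\eps^2)^{\nu/2}}\;\E^\perp\big[e^{-G(\eps,x,\omega)/\eps^2}\big]\,dx .
\end{equation}
Choose a compact set $S\subseteq\Omega_0$ with $\mu^\perp(S)\ge\frac12$ on which $\CN$ is bounded, and put
\[
\sd(\omega):=\inf\{\|k\|:k\in V^\perp,\ \omega-k\in S\}.
\]
The infimum is attained when it is finite. Borell's inequality \cite[Sec.~4.3]{Bog} and \eqref{e:gauge} give
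\begin{equation}\label{e:borell}
\mu^\perp(\sd>t)\le e^{-t^2/2},\qquad \CN\le C(1+\sd).
\end{equation}

\begin{proposition}\label{p:loc}
For every $\rho>0$ there is $\kappa>0$ such that
\[
e^{\sm/\eps^2}J(\eps)=(2\pi\eps^2)^{-\nu/2}\int_\CO\chi(x)\,e^{-\varphi(x)/\eps^2}\,\mathcal E_\rho(\eps,x)\,dx+O(e^{-\kappa/\eps^2}),
\]
where
\[
\mathcal E_\rho(\eps,x):=\E^\perp\Big[\exp\Big(-\frac{G(\eps,\sh(x),\omega)-G(\sh(x))+\eps\langle\psi(x),\omega\rangle}{\eps^2}\Big);\ \eps\CN(\omega)<\rho\Big].
\]
\end{proposition}

\begin{proof}
For $\omega$ with $\sd(\omega)<\infty$, write $\omega=\omega'+k/\eps$ with $\omega'\in S$, $k\in V^\perp$ and $\|k\|=\eps\sd(\omega)$. Then $G(\eps,x,\omega)=G(\eps,x+k,\omega')$. Let $r>0$ be small.

Suppose first that $\|x+k-h\|<r$ for some $h\in\CK$. Then $\|x-\sP h\|<r$, so $\chi(x)=1$. Also $\|k-\psi(x)\|\le Cr$, because $\psi(\sP h)=h-\sP h$. By \eqref{e:gauge},
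\[
\eps\CN\big(\omega-\psi(x)/\eps\big)\le C(\eps+r)<\rho
\]
if $r$ and $\eps$ are small. Fix such an $r$.

Suppose next that $\operatorname{dist}(x+k,\CK)\ge r$. By Lemma~\ref{l:compact}, there is $\kappa>0$, depending only on $r$ and $S$, such that for all small $\eps$
\[
G(\eps,x,\omega)\ge\sm+2\kappa-\tfrac12\|x+k\|^2 .
\]
We also have $G\ge\inf F$. A convex combination of the two bounds, with a small weight $\theta>0$ on the second, gives
\[
G(\eps,x,\omega)\ge\sm+\kappa-\tfrac{1-\theta}2\big(\|x\|^2+\eps^2\sd(\omega)^2\big).
\]
So these pairs $(x,\omega)$ contribute at most $e^{-(\sm+\kappa)/\eps^2}\,\theta^{-\nu/2}\,\E^\perp e^{(1-\theta)\sd^2/2}$ to \eqref{e:fibre}. The expectation is finite by \eqref{e:borell}.

We may thus insert the factor $\chi(x)\mathbf 1\{\eps\CN(\omega-\psi(x)/\eps)<\rho\}$ in \eqref{e:fibre}, at the cost of the stated error. It remains to apply the Cameron--Martin theorem for $\mu^\perp$ with the shift $\psi(x)/\eps$, and to use \eqref{e:shift} and $\|\sh(x)\|^2=\|x\|^2+\|\psi(x)\|^2$.
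\end{proof}

\section{Taylor expansion in the noise intensity}\label{s:taylor}

\subsection{The fixed-point problem for difference quotients}

A \emph{family} is a problem of the form \eqref{e:fp}, satisfying (E1), whose functions $f_a$ depend also on a parameter $p\in\R^l$. Its input is a pair $z=(Z,v_0(\cdot))$, where $v_0(\cdot)$ is a $\mathcal C^\eta$-valued polynomial in $p$ of some fixed maximal degree. Let $v(p,z)\in C([0,T];\mathcal C^\eta)$ be the reconstructed solution. The family is \emph{flat} at $z_0$ if, at this input, the lifetime exceeds $T$ for every $p$ and $v(p,z_0)$ does not depend on $p$.

The next proof uses the characterisation of smoothness by iterated difference quotients, as in \cite{BGN}.

\begin{lemma}\label{l:flat}
Suppose that a family is flat at $z_0$ and that its functions $f_a$ are $C^{n+k_0}$. Let $\mathcal B\subseteq\R^l$ be a closed ball. Then, for $z$ near $z_0$, the map $v(\cdot,z)$ is defined and $C^n$ on $\mathcal B$, and
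\[
\|v(\cdot,z)-v(\cdot,z_0)\|_{C^n(\mathcal B)}\to0\qquad\text{as }z\to z_0 .
\]
\end{lemma}

\begin{proof}
We argue by induction on $n$, for all families at once. The case $n=0$ follows from Proposition~\ref{p:wp} and the compactness of $\mathcal B$.

Let $n\ge1$. We build a new family, with parameter $(p,q,\lambda)\in\R^l\times\R^l\times\R$ and unknown $(U,U')$. The component $U_i'$ has the same sector, exponents and integration operator as $U_i$. Put
\[
f_a'(p,q,\lambda,y,y'):=\int_0^1Df_a(p+\theta\lambda q,\,y+\theta\lambda y')[q,y']\,d\theta .
\]
This function is $C^{n-1+k_0}$. Define polynomials $M_a'$ and $v_0'$ by
\[
M_a(U+\lambda U')=M_a(U)+\lambda M_a'(\lambda,U,U'),\qquad v_0(p+\lambda q)=v_0(p)+\lambda v_0'(p,q,\lambda).
\]
The new family consists of the old equation for $U$ together with
\begin{equation}\label{e:diff}
U_i'=\mathcal P_i\mathbf 1_+\sum_{a\in I_i}\Big(f_a'(p,q,\lambda,U^a,U'^a)\,M_a(U+\lambda U')+f_a(p,U^a)\,M_a'(\lambda,U,U')\Big)Y_a+\mathcal Gv_{0,i}' .
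\end{equation}
Expand the products and absorb the powers of $\lambda$ into the coefficient functions. Each resulting summand has the same exponents as the summand of \eqref{e:fp} it came from. So (E1) holds for the new family. Its input depends continuously on $z$, and we denote it by $z$ again.

Composition of modelled distributions with a function is defined by Taylor expansion. It therefore respects the identity $f_a(p+\lambda q,y+\lambda y')=f_a(p,y)+\lambda f_a'$. Consequently, if $(U,U')$ solves the new problem, then $U+\lambda U'$ solves the old one with parameter $p+\lambda q$. Conversely, for $\lambda\ne0$, the difference quotient of the old solutions at $p+\lambda q$ and $p$ solves \eqref{e:diff}.

We claim that the new family is flat at $z_0$. For $\lambda\ne0$, the converse statement shows that the lifetime exceeds $T$ and that the reconstruction on $[0,T]$ is $(v(p,z_0),0)$. Suppose that for $\lambda=0$ the lifetime were $T_*\le T$. By continuity in $\lambda$ on compact subintervals, the reconstruction would equal $(v(p,z_0),0)$ on $[0,T_*)$. It would thus be bounded, contrary to the blow-up criterion in Proposition~\ref{p:wp}. This proves the claim.

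Apply the induction hypothesis to the new family, on a large ball. The reconstruction $v'$ of $U'$ is $C^{n-1}$ in $(p,q,\lambda)$, and tends to $0$ in $C^{n-1}$ as $z\to z_0$. Since
\[
v(p+\lambda q,z)=v(p,z)+\lambda v'(p,q,\lambda,z),
\]
the derivative of $v(\cdot,z)$ at $p$ in direction $q$ exists and equals $v'(p,q,0,z)$. This completes the induction.
\end{proof}

\subsection{Proof of Theorem~\ref{t:taylor}}

We use the structure $\CT^{(m)}$ with $m=n+1$ additional copies of the noise and the substitution $\sS_p$ from subsection~\ref{a:copies}. We also use the models $\bZ(\eps,h_1,\dots,h_m,\omega)$ of Proposition~\ref{p:multi}. Write $z=(Z,v_0,\tilde u)$ for the three components of $z(\eps,h,\omega)$.

\paragraph{Step 1: A flat family.}
Replace $Y_a$ by $\sS_pY_a$ in \eqref{e:fp}, with $p=(s,1,t)$ and $(s,t)\in\R\times\R^n$. Each $\sS_pY_a$ is a sum of relabelled copies of $Y_a$, with coefficients polynomial in $p$. We thus obtain a family with parameter $(s,t)$.

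Let $z_0$ consist of the model $\bZ_0:=\bZ(0,h_0,0,\dots,0)$ and the constant polynomial $v_0(0,h_0)$. By \eqref{e:natural}, $\sS_p^*\bZ_0=Z(0,h_0)$ for all $(s,t)$. By Lemma~\ref{l:subst}, the family is flat at $z_0$.

\paragraph{Step 2: Directional derivatives.}
Let $r\in(0,1]$, $\|h-h_0\|\le r$ and $\|k_1\|,\dots,\|k_n\|\le r$. Consider the input formed by
\[
\bZ\big(r/\CN(\omega),h,k_1,\dots,k_n,\omega\big)\quad\text{and}\quad(s,t)\mapsto v_0\Big(rs/\CN(\omega),\,h+\sum_it_ik_i,\,\omega\Big).
\]
By Propositions~\ref{p:shift}(ii) and~\ref{p:multi}, it lies within distance $Cr$ of $z_0$, uniformly in $\omega$. By Lemma~\ref{l:subst} and \eqref{e:natural}, the solution of the family at this input is the part $v$ of
\begin{equation}\label{e:slice}
(s,t)\mapsto u\Big(rs/\CN(\omega),\,h+\sum_it_ik_i,\,\omega\Big).
\end{equation}
The part $\tilde u$ is a polynomial in $(s,t)$ with uniformly bounded coefficients. Fix a small $r$. By Lemma~\ref{l:flat}, the map \eqref{e:slice} is defined and $C^n$ on $[-1,1]^{1+n}$, with norm bounded uniformly in $\omega$, $h$ and the $k_i$.

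\paragraph{Step 3: Fr\'echet derivatives.}
By Step 2, the mixed directional derivatives of $(s,h)\mapsto u(s/\CN(\omega),h,\omega)$ of order $j\le n$ exist for $|s|,\|h-h_0\|<r$. In unit directions they are bounded by $Cr^{-j}$.

For $j\le n-1$, they define a bounded $j$-linear form at each point, because checking additivity in one slot involves only $j+1\le n$ directions. The bound of order $j+1$ makes this form Lipschitz in the point. For $j\le n-2$, the bound of order $j+2$ makes it Fr\'echet differentiable. This proves (a).

\paragraph{Step 4: The analytic case.}
Let $U_0$ be the solution of \eqref{e:fp} for the input $z(0,h_0)$, and let $T'>T$ be smaller than its lifetime. On $[0,T']$, the scalar parts of the arguments $U_0^a$ stay in a compact set. Extend each $f_a$ to a smooth function of complex arguments that is holomorphic near this set. Allow $U$, $s$ and $t$ to be complex. Separating real and imaginary parts, we again obtain a family.

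This family is flat at $z_0$. Indeed, $\sS_p^*\bZ_0$ does not depend on $p$, so the relations \eqref{e:intertwine} are polynomial identities in $p$ and persist for complex $p$. Also, $\sS_p$ commutes with composition with $f_a$, since $f_a$ is holomorphic near the scalar part of $U_0^a$. So $\sS_pU_0$ solves the complex problem up to time $T'$, and has the same reconstruction as $U_0$.

By Lemma~\ref{l:flat}, for small $r$ the solution at the input of Step 2 is $C^1$ and uniformly bounded on the unit polydisc. Its arguments stay in the region where the $f_a$ are holomorphic. At $\lambda=0$, equation \eqref{e:diff} is then complex linear in $(q,U')$. By uniqueness, $v'(p,iq,0,z)=iv'(p,q,0,z)$, which is the Cauchy--Riemann equation. For real $(s,t)$, the solution is the real one. This proves (b). \qed

\begin{corollary}\label{c:taylor}
Assume (A3), and let $\CN=\CN_{N+4}$. For $h$ in a compact subset of $\mathcal U$, there are $\rho_0,C>0$ such that, for $j\le N+2$ and $|\eps|\CN<\rho_0$,
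\begin{equation}\label{e:bounds}
|G_j|+\mathbf 1_{j\le N+1}\|D_hG_j\|\le C\CN^j,\qquad
\Big|G(\eps,h,\omega)-\sum_{j=0}^{N+2}\eps^jG_j(h,\omega)\Big|\le C(|\eps|\CN)^{N+3}.
\end{equation}
The $G_j$ are continuous in $h$, and $G_j(h,-\omega)=(-1)^jG_j(h,\omega)$. For $k\in\CH$,
\begin{align}
G_1(h,\omega+k)&=G_1(h,\omega)+DG(h)k,\label{e:G1}\\
G_2(h,\omega+k)&=G_2(h,\omega)+D_hG_1(h,\omega)k+\tfrac12D^2G(h)[k,k].\label{e:G2}
\end{align}
For analytic data, $G$ is analytic on $\mathcal U$, and $\eps\mapsto G(\eps,h,\omega)$ extends to a holomorphic function, bounded by $C$, on $\{|\eps|\CN<\rho_0\}$.
\end{corollary}

\begin{proof}
Compose the map of Theorem~\ref{t:taylor}(a), for $n=N+3$, with $F$, and cover the compact set by finitely many balls. This gives \eqref{e:bounds} and the continuity. The parity, \eqref{e:G1} and \eqref{e:G2} follow by differentiating \eqref{e:shift} at $\eps=0$.

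In the analytic case, Cauchy's estimate shows that, after decreasing $\rho$, the extension in Theorem~\ref{t:taylor}(b) stays in a complex ball on which $F$ is holomorphic and bounded. Taking $t=0$ gives the extension in $\eps$. Taking $s=0$ gives $|D^jG(h)[k,\dots,k]|\le Cj!(\|k\|/\rho)^j$, and shows that the Taylor series of $G$ at $h$ converges to $G$.
\end{proof}

\section{Local analysis near the set of minimisers}\label{s:local}

We now expand $\mathcal E_\rho(\eps,x)$. All estimates are uniform for $x$ in a compact subset of $\CO$, which we take to contain $\operatorname{supp}\chi$. We abbreviate $G_j=G_j(\sh(x),\omega)$.

\subsection{The linear term}

\begin{proposition}\label{p:linear}
For each $x\in\CO$, we have $G_1+\langle\psi(x),\omega\rangle=0$ for $\mu^\perp$-almost every $\omega$.
\end{proposition}

\begin{proof}
Since $\nabla\CF(\sh(x))\in V$, we have $DG(\sh(x))k+\langle\psi(x),k\rangle=0$ for $k\in V^\perp$. By \eqref{e:G1}, the random variable in question is almost surely invariant under each shift by $k\in V^\perp$. By the Gaussian zero--one law \cite[Sec.~2.5]{Bog}, it is almost surely constant. It is odd, so the constant is zero.
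\end{proof}

It follows that
\begin{equation}\label{e:E}
\mathcal E_\rho(\eps,x)=\E^\perp\big[e^{-G_2}e^{-X(\eps)};\ \eps\CN<\rho\big],\qquad
X(\eps):=\frac{G(\eps,\sh(x),\omega)-G_0-\eps G_1-\eps^2G_2}{\eps^2}.
\end{equation}

\subsection{The quadratic term and its exponential moments}

\begin{proposition}\label{p:quadratic}
There is $\theta>0$ such that $e^{-G_2+\theta\CN^2}$ is bounded by a $\mu^\perp$-integrable function that does not depend on $x$. Moreover, $Q_x$ is Hilbert--Schmidt and
\[
\E^\perp e^{-G_2}=e^{-\E^\perp G_2}\det{}_2(\mathrm{Id}+Q_x)^{-1/2}.
\]
\end{proposition}

\begin{proof}
Write $\omega=\omega'+k$ with $\omega'\in S$, $k\in V^\perp$ and $\|k\|=\sd(\omega)$. By \eqref{e:G2} at $\omega'$, \eqref{e:bounds} and \eqref{e:coercive},
\[
-G_2(\sh(x),\omega)\le\tfrac{1-c_0}2\,\sd^2+C(1+\sd).
\]
By \eqref{e:borell}, for small $\theta$ we obtain $-G_2+\theta\CN^2\le\frac12(1-\frac{c_0}2)\sd^2+C$. The exponential of the right-hand side is integrable.

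The variable $G_2$ is square integrable, and $D_hG_1(\sh(x),\cdot)k$ is odd. So \eqref{e:G2} gives
\[
\E^\perp G_2(\sh(x),\omega+k)=\E^\perp G_2+\tfrac12Q_x[k,k],\qquad k\in V^\perp .
\]
The left-hand side equals $\sum_n\langle g_n,k^{\otimes n}\rangle$, where the $g_n$ are the chaos kernels of $G_2$. Hence $Q_x$ is Hilbert--Schmidt, and $G_2=\E^\perp G_2+\frac12\sum_i\lambda_i(\zeta_i^2-1)$. Here the $\lambda_i>-1$ are the eigenvalues of $Q_x$, and the $\zeta_i$ are independent standard normal variables. The formula follows from $\det_2(\mathrm{Id}+Q_x)=\prod_i(1+\lambda_i)e^{-\lambda_i}$.
\end{proof}

\subsection{The amplitudes and the proof of Theorem~\ref{t:main}}

Define polynomials $W_j$ in $G_3,\dots,G_{j+2}$ by the identity of formal power series
\[
\exp\Big(-\sum_{j\ge1}\eps^jG_{j+2}\Big)=\sum_{j\ge0}\eps^jW_j ,
\]
and set
\begin{equation}\label{e:Aj}
A_j(x):=\E^\perp\big[e^{-G_2}\,W_{2j}\big].
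\end{equation}
For $j\le N$, we have $|W_j|\le C\CN^{3j}$, and $W_j$ has parity $(-1)^j$ in $\omega$. Since $G_2$ is even, $\E^\perp[e^{-G_2}W_j]=0$ for odd $j$. By Proposition~\ref{p:quadratic} and dominated convergence, $A_j$ is finite and continuous for $2j\le N$. That proposition also gives (a).

\paragraph{Step 1: The expansion.}
Let $X_N(\eps):=\sum_{j=1}^N\eps^jG_{j+2}$, and let $\rho\le\min(1,\rho_0)$. On $\{\eps\CN<\rho\}$, the bounds \eqref{e:bounds} give
\[
|X|+|X_N|\le C\rho\,\CN^2,\qquad|X-X_N|\le C\eps^{N+1}\CN^{N+3},\qquad|\partial_\eps^iX_N|\le C\CN^{3i}\quad(i\ge1).
\]
Fix $\rho$ so small that $C\rho\le\theta/2$. Comparing $e^{-X}$ with $e^{-X_N}$ and applying Taylor's formula to the latter, we find
\begin{equation}\label{e:pointwise}
\Big|e^{-X(\eps)}\mathbf 1_{\eps\CN<\rho}-\sum_{j=0}^N\eps^jW_j\Big|\le C\eps^{N+1}\CN^{3N+3}e^{\theta\CN^2/2}
\end{equation}
on this event. The bound also holds on its complement, where we may multiply the $j$-th term by $(\eps\CN/\rho)^{N+1-j}\ge1$. By \eqref{e:E} and Proposition~\ref{p:quadratic},
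\[
\mathcal E_\rho(\eps,x)=\sum_{2j\le N}\eps^{2j}A_j(x)+O(\eps^{N+1}).
\]
As $A_0$ is bounded below on $\operatorname{supp}\chi$, this error is also a relative error. Insert the expansion in Proposition~\ref{p:loc}. Near a zero $x_0$ of $\varphi$ we have $\varphi(x)\le C\|x-x_0\|^2$, so the main term there is bounded below by a positive constant. The error $O(e^{-\kappa/\eps^2})$ is therefore absorbed, and \eqref{e:main} follows.

\paragraph{Step 2: Smooth data.}
In this case $\Theta$, $\sh$ and $\varphi$ are smooth, and \eqref{e:Aj} involves neither $N$ nor the gauge. Given $i$ and $j$, take $N$ large and use the corresponding gauge. By Theorem~\ref{t:taylor}(a), the derivatives in $x$ of order at most $i$ of $G_2$ and $W_{2j}$ are bounded by powers of $\CN$. Proposition~\ref{p:quadratic} then allows us to differentiate \eqref{e:Aj} $i$ times under the expectation. This proves (b).

\paragraph{Step 3: Analytic data.}
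By Corollary~\ref{c:taylor} and the analytic inverse function theorem, $\sh$ and $\varphi$ are analytic. Keep one gauge fixed, say $\CN=\CN_4$. The function $X$ is holomorphic in $\eps$, and $|X|\le C|\eps|\CN^3$ for $|\eps|\CN\le\rho_0/2$. Choose $\rho\le\rho_0/4$ such that $|X|\le\theta\CN^2/2$ for $|\eps|\CN\le2\rho$. Cauchy's estimate gives, for all $j$,
\[
|W_j|\le(\CN/2\rho)^j\,e^{\theta\CN^2/2}.
\]
We sum a geometric series, separately on $\{\eps\CN<\rho\}$ and on its complement. For every truncation order $L$, this yields
\[
\Big|e^{-X(\eps)}\mathbf 1_{\eps\CN<\rho}-\sum_{j=0}^L\eps^jW_j\Big|\le2(\eps\CN/\rho)^{L+1}e^{\theta\CN^2/2}.
\]
Now use $\CN^j\le\theta^{-j/2}\sqrt{j!}\,e^{\theta\CN^2/2}$ and Proposition~\ref{p:quadratic}. We obtain $|A_j|\le C^{j+1}j!$ and
\[
\Big|\mathcal E_\rho(\eps,x)-\sum_{2j\le L}\eps^{2j}A_j(x)\Big|\le\big(C\eps\sqrt{L+1}\big)^{L+1},
\]
with $C$ independent of $L$. For $L=2\lfloor c\eps^{-2}\rfloor$ and $c$ small, the right-hand side is $O(e^{-c'/\eps^2})$. Since $\mathcal E_\rho=A_0+O(\eps)$ is bounded below, and $\kappa$ does not depend on $L$, (c) follows as in Step 1. \qed

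\subsection{Proof of Corollary~\ref{c:main}}

Let $h\in\CK$ and $x_0=\sP h$. Differentiating $\nabla\varphi=\nabla\CF\circ\sh$ gives $D^2\varphi(x_0)=D^2\CF(h)D\sh(x_0)$. If $k\in\ker D^2\CF(h)$, then $D\Theta(h)k=\sP k$, so $k=D\sh(x_0)\sP k$. Hence $D\sh(x_0)$ maps $\ker D^2\varphi(x_0)$ bijectively onto $\ker D^2\CF(h)$.

By the Morse lemma with parameters, there are coordinates $(x',x'')\in\R^{\nu-\sr(h)}\times\R^{\sr(h)}$ centred at $x_0$ in which
\[
\varphi=\tfrac12|x'|^2+\tilde\varphi(x'').
\]
They are analytic if $\varphi$ is. The function $\tilde\varphi$ is non-negative and vanishes to second order at $0$. Its cubic part must then vanish too, so $\tilde\varphi=O(|x''|^4)$.

Cover $\sP\CK$ by finitely many small charts of this kind, one of them centred at a point with $\sr(h)=\sr$. Take for $\chi$ the sum of a subordinate partition of unity, and perform the Gaussian integration over $x'$ in \eqref{e:main}. Up to an error of arbitrarily high order in $\eps$, the quantity $e^{\sm/\eps^2}J(\eps)$ is a sum over the charts of finite sums
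\begin{equation}\label{e:reduced}
\eps^{-\sr(h)}\sum_j\eps^{2j}\int_{\R^{\sr(h)}}e^{-\tilde\varphi(x'')/\eps^2}B_j(x'')\,dx'' .
\end{equation}
The $B_j$ are smooth with compact support, and $B_0\ge0$. We may arrange that $B_0(0)>0$ in the distinguished chart.

(i) The upper bound is immediate from \eqref{e:reduced}. For the lower bound, use \eqref{e:main} with $N=0$, whose integrand is non-negative, and restrict it to $\{|x'|\le\eps,\ |x''|\le\sqrt\eps\}$ in the distinguished chart. If $\sr>0$, the lower bound rules out \eqref{e:FK}. If $\sr=0$, then \eqref{e:reduced} gives \eqref{e:FK}.

(ii) Near $x_0$, the $\sr$-dimensional manifold $\sP\CK$ lies in $\{x'=0\}$, which has dimension $\sr(h)\le\sr$. By invariance of domain, $\sr(h)=\sr$ and $\tilde\varphi$ vanishes near $0$. So for small charts the integrals in \eqref{e:reduced} do not depend on $\eps$.

(iii) We use a classical consequence of resolution of singularities \cite{At}, \cite[Ch.~7]{AGV}. Let $\tilde\varphi\ge0$ be analytic near $0\in\R^n$, with $\tilde\varphi(0)=0$ and $\tilde\varphi\not\equiv0$. Then there is an integer $q$ such that, for every smooth $B$ supported sufficiently near $0$,
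\[
\int e^{-\tau\tilde\varphi}B\sim\sum_{j\ge1}\sum_{l=0}^{n-1}c_{j,l}\,\tau^{-j/q}(\log\tau)^l\qquad\text{as }\tau\to\infty .
\]
Apply this with $\tau=\eps^{-2}$ to each integral in \eqref{e:reduced} with $\tilde\varphi\not\equiv0$; the others are constant. This gives the expansion. By (i), it has a first non-zero term, which is positive and has exponent $b\in[\sr/2,\sr]$. \qed

\appendix

\section{Background on regularity structures}\label{a:rs}

\subsection{Power counting and well-posedness}\label{a:power}

Let $\CT$ be the reduced regularity structure of a complete subcritical rule \cite{BHZ}, with parabolic scaling, truncated at a large degree. It has one integration symbol $\mathcal I_i$ for each component. Admissibility refers to the usual compactly supported truncation $K$ of the heat kernel. The operator $\mathcal P_i$ lifts convolution with the full heat kernel, and $\mathbf 1_+$ is the indicator of positive times. The spaces $\mathcal D^{\gamma,\eta}$ are those of \cite[Sec.~6]{Hai}. We write $\mathcal C^\eta$ for the closure of the smooth functions in $\prod_i\mathcal C^{\eta_i}(\T^d)$.

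Assumption (E1) means the following. For each $i$ there are a sector $\mathcal W_i$, spanned by trees and of regularity $\alpha_i\in(-2,0]$, and exponents $\gamma_i>0$ and $\eta_i\le\gamma_i$ with $\eta_i\notin\mathbb N$. The unknown $U_i\in\mathcal D^{\gamma_i,\eta_i}$ takes values in the sum of the polynomials and $\mathcal I_i\mathcal W_i$. Each $D^\beta U_j$ in a list $U^a$ has $|\beta|<\eta_j$. Finally, the rules for products, composition and derivatives \cite[Props.~6.12, 6.13, 6.15]{Hai} place each summand of the $i$-th equation in a space $\mathcal D^{\bar\gamma,\bar\eta}$, with values in $\mathcal W_i$, where
\[
\bar\gamma>\max(0,\gamma_i-2),\qquad\min(\bar\eta,\alpha_i)>\max(-2,\eta_i-2).
\]
These conditions involve only the exponents and sectors of the factors. The integer $k_0$ is chosen so that composition with $C^{k_0}$ functions is strongly locally Lipschitz. For 2D gPAM, $k_0=3$ suffices \cite[App.~A.3]{FK}.

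The standard examples are as follows, with $\kappa>0$ small.
\begin{itemize}
\item gPAM for $d=2,3$. The nonlinearity is $g(U)\Xi$, with $\alpha=-\frac d2-\kappa$, $\gamma=\frac d2+2\kappa$, $0<\eta<\alpha+2$ and $\tilde u=0$.
\item Generalised KPZ. The nonlinearity is $f(U)(DU)^2+g(U)\Xi$, with $\alpha=-\frac32-\kappa$, $\gamma=\frac32+2\kappa$, $0<\eta<\frac12-\kappa$ and $\tilde u=0$.
\item $\Phi^4_3$. Write $(\partial_t-\Delta)K=\delta_0-\varrho$, and take $\tilde u=\eps K*\xi$ and $v_0=u_0-\tilde u(0)$. The nonlinearity is $-(U+\mathcal I\Xi)^3+\varrho*\Pi\Xi$, with $\alpha=-\frac32-3\kappa$, $\gamma=1+3\kappa$ and $-\frac23<\eta<-\frac12-\kappa$. For $\CX=C([0,T];\mathcal C^\eta)$, (E3) follows from \cite[Prop.~9.5]{Hai}.
\end{itemize}

The following is Hairer's fixed-point theorem \cite[Thm.~7.8, Prop.~7.11, Cor.~7.12]{Hai}; see \cite[Sec.~5]{BCCH} for systems. Parameters are covered by regarding them as further components, with zero right-hand side and constant initial value.

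\begin{proposition}\label{p:wp}
Assume (E1), and let the $f_a$ be $C^{k_0}$ functions of their arguments and of a parameter $p$. For each $(p,Z,v_0)$, the problem \eqref{e:fp} has a unique maximal solution, with lifetime $T_*\in(0,\infty]$ and reconstruction $v\in C([0,T_*);\mathcal C^\eta)$. If $T_*<\infty$, then $v$ is unbounded in $\mathcal C^\eta$. For each $T$, the set $\{T_*>T\}$ is open, and on it $(p,Z,v_0)\mapsto v\in C([0,T];\mathcal C^\eta)$ is continuous.
\end{proposition}

\subsection{Copies of the noise and substitution}\label{a:copies}

Let $\CT^{(m)}$ be built like $\CT$, with each noise symbol $\Xi$ replaced by copies $\Xi^{(0)},\dots,\Xi^{(m)}$ of the same degree. Its trees are those of $\CT$ with a label in $\{0,\dots,m\}$ on each noise edge. All relabellings of a sector span a sector of the same regularity, and relabellings of a tree fixed by the structure group are again fixed.

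For $p\in\R^{m+1}$, let $\sS_p$ substitute $\sum_lp_l\Xi^{(l)}$ for each $\Xi$. It acts on $\CT$ and on the Hopf algebra $\CT_+$, whose characters form the structure group. If $Y_a$ is the lift of $\varrho*\Pi\sigma$, then $\sS_pY_a$ denotes the lift of $\varrho*\boldsymbol\Pi\sS_p\sigma$.

\begin{lemma}\label{l:subst}
Let $\bZ=(\boldsymbol\Pi,\boldsymbol\Gamma)$ be an admissible model on $\CT^{(m)}$. Composing it with $\sS_p$ gives an admissible model $\sS_p^*\bZ=(\Pi,\Gamma)$ on $\CT$, with
\begin{equation}\label{e:intertwine}
\boldsymbol\Pi\,\sS_p=\Pi,\qquad\boldsymbol\Gamma\,\sS_p=\sS_p\Gamma .
\end{equation}
The problem \eqref{e:fp} for $\sS_p^*\bZ$ has the same lifetime and the same reconstructed solution as the problem for $\bZ$ with $Y_a$ replaced by $\sS_pY_a$.
\end{lemma}

\begin{proof}
The map $\sS_p$ preserves degrees and products, fixes polynomials, and commutes with $\mathcal I_i$ and $D$. The recursive definition of the coproduct therefore gives $\Delta\sS_p=(\sS_p\otimes\sS_p)\Delta$. This yields the first claim and \eqref{e:intertwine}.

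By \eqref{e:intertwine}, $\sS_p$ maps modelled distributions for $\sS_p^*\bZ$ to modelled distributions for $\bZ$. It preserves reconstructions, by their uniqueness. So it commutes with $\mathcal P_i\mathbf 1_+$, as well as with products and compositions. Thus $\sS_pU$ solves the substituted problem whenever $U$ solves the original one. Uniqueness and the blow-up criterion in Proposition~\ref{p:wp} finish the proof.
\end{proof}

\section{Cameron--Martin shifts of the BPHZ model}\label{a:shift}

We begin with a general fact on Gaussian polynomials.

\begin{lemma}\label{l:max}
Let $E$ be a Banach space, and let $\Psi:B\to E$ be a continuous polynomial of degree at most $n$. Then
\[
\Big\|\sup_{\|h\|\le1}\|\Psi(\cdot+h)\|_E\Big\|_{L^2(\mu)}\le C_n\|\Psi\|_{L^2(\mu;E)} .
\]
\end{lemma}

\begin{proof}
The operator $\mathsf M\Psi(\omega):=\int\Psi((\omega+\omega')/\sqrt2)\,\mu(d\omega')$ is a contraction of $L^2(\mu;E)$. The operator $\mathsf M-2^{-j/2}$ lowers the degree of a polynomial of degree $j$. So $\prod_{j=0}^n(\mathsf M-2^{-j/2})$ annihilates polynomials of degree at most $n$, and on them $\mathsf M^{-1}$ is a polynomial in $\mathsf M$. Hence $\Psi=\mathsf M\Psi'$ with $\|\Psi'\|_{L^2}\le C_n\|\Psi\|_{L^2}$. By the Cameron--Martin theorem,
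\[
\Psi(\omega+h)=\int\Psi'\Big(\frac{\omega+\omega'}{\sqrt2}\Big)e^{\langle h,\omega'\rangle-\|h\|^2/2}\,\mu(d\omega').
\]
For $\|h\|\le1$, the Cauchy--Schwarz inequality bounds the squared norm of this integral by $e\int\|\Psi'((\omega+\omega')/\sqrt2)\|_E^2\,\mu(d\omega')$. Now integrate in $\omega$.
\end{proof}

We describe a model by finitely many \emph{coordinates} $Z_c$: the realisations of the trees, and the values of the re-expansion characters on the generators of $\CT_+$. Each coordinate lies in a Banach space. Its norm is the sum over $j\in\mathbb Z$ of $2^{-|j|}$ times the usual model seminorm on $[j,j+2]\times\T^d$. Admissible models form a closed set for these norms, and by stationarity (E2) gives $L^2$ convergence in them. We write $n_l(c)$ for the number of noise edges of $c$ with label $l$.

\begin{proposition}\label{p:multi}
The objects in Proposition~\ref{p:shift} can be chosen so that, for each $m\geq1$, there are also admissible models $\bZ(\eps,h_1,\dots,h_m,\omega)$ on $\CT^{(m)}$ with the following properties. They are polynomials of bounded degree in $(\eps,h_1,\dots,h_m)$. For $\|h_l\|\le R$, the coefficient of $\eps^j$ is bounded by $C_R\,\CN_m(\omega)^j$, and for $j=0$ it does not depend on $\omega$. Finally,
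\begin{equation}\label{e:natural}
\sS_p^*\,\bZ(\eps,h_1,\dots,h_m,\omega)=Z\Big(p_0\eps,\ \sum_{l\ge1}p_lh_l,\ \omega\Big),
\end{equation}
where $Z(\eps,h,\omega)$ is the model in $z(\eps,h,\omega)$.
\end{proposition}

\begin{proof}[Proof of Propositions~\ref{p:shift} and~\ref{p:multi}]
\textbf{Step 1: Mollified noise.}
Let $Z^\delta(\omega_0,\dots,\omega_m)$ be the BPHZ model of $m+1$ independent copies $\xi_0,\dots,\xi_m$ of the noise, mollified at scale $\delta$, viewed as a function on $B^{m+1}$. By its definition through twisted antipodes \cite[Sec.~6]{BHZ}, each coordinate is pointwise a finite sum of terms
\begin{equation}\label{e:forest}
\Lambda_0\big((\omega_{l(e)})_{e\in b_0}\big)\prod_{j\ge1}\E\,\Lambda_j\big((\xi_{l(e)})_{e\in b_j}\big).
\end{equation}
Here $b_0,b_1,\dots$ is a partition of the noise edges of $c$, and $l(e)$ is the label of $e$. The $\Lambda_j$ are multilinear and do not depend on the labels. The terms in which $b_0$ contains all noise edges add up to the canonical lift. A term vanishes unless $|b_j|$ is even for all $j\ge1$. In particular, $Z_c^\delta$ is a continuous polynomial on $B^{m+1}$, of degree at most $n_l(c)$ in $\omega_l$.

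For $h_1,\dots,h_m\in\CH$, put
\[
Z_c^\delta(\omega;h_1,\dots,h_m):=\lim_{r\to0}r^{n_1(c)+\dots+n_m(c)}Z_c^\delta(\omega,h_1/r,\dots,h_m/r).
\]
This keeps exactly those terms \eqref{e:forest} in which all edges with a non-zero label lie in $b_0$. It is a limit of dilated models, hence a model. In $\omega$, it has degree at most $n_0(c)$ and parity $(-1)^{n_0(c)}$.

\textbf{Step 2: Passage to the limit.}
On polynomials of bounded degree on $\CH^{m+1}$, we use the supremum norm over the product of unit balls. Translations and projections onto homogeneous parts are bounded for this norm. For any $\omega_1,\dots,\omega_m$, the polynomial
\[
\Psi_c^\delta(\omega):(h_0,\dots,h_m)\mapsto Z_c^\delta(\omega+h_0;h_1,\dots,h_m)
\]
is the part of $Z_c^\delta(\omega+h_0,\omega_1+h_1,\dots,\omega_m+h_m)$ that is homogeneous of degree $n_l(c)$ in each $h_l$, $l\ge1$. Lemma~\ref{l:max} on $B^{m+1}$ and (E2) therefore show that $\Psi_c^\delta$ is Cauchy in $L^2(\mu)$ for this norm. We treat each $y_j$ from (E3) in the same way, as one more coordinate with $n_0=j$ and $n_l=0$ for $l\ge1$.

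Choose a sequence along which all these countably many polynomials converge almost surely. Let $\Omega_0$ be the set on which they converge, and call the limits $\Psi_c(\omega)$. The set $\Omega_0$ is Borel. It is symmetric by parity, and $\CH$-invariant because
\begin{equation}\label{e:cocycle}
\Psi_c^\delta(\omega+k)(h_0,h_1,\dots)=\Psi_c^\delta(\omega)(h_0+k,h_1,\dots).
\end{equation}
This identity and the parity pass to the limit. Since $\CH$ embeds compactly in $B$, the approximating polynomials are weak-to-norm continuous on balls, and so are their limits.

\textbf{Step 3: The gauge.}
Let $\Psi_{c,i}(\omega)$ be the part of $\Psi_c(\omega)$ of degree $i$ in $h_0$. The top part, $i=n_0(c)$, does not depend on $\omega$. For a coordinate of the model, it is the limit of the canonical lifts. Set
\[
\CN_m(\omega):=1+\sum_c\ \sum_{i<n_0(c)}\|\Psi_{c,i}(\omega)\|^{1/(n_0(c)-i)},
\]
where $c$ runs over the coordinates for $\CT^{(m)}$ and the $y_j$. Then $\|\Psi_{c,i}\|\le C\CN_m^{n_0(c)-i}$ for all $i\le n_0(c)$. By \eqref{e:cocycle} and polarisation,
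\[
\|\Psi_{c,i}(\omega+k)\|\le C\sum_{i'\ge i}\|\Psi_{c,i'}(\omega)\|\,\|k\|^{i'-i}\le C\big(\CN_m(\omega)+\|k\|\big)^{n_0(c)-i}.
\]
So $\CN_m$ is a gauge. It increases with $m$, since more coordinates enter.

\textbf{Step 4: The inputs.}
For a coordinate $c$ all of whose labels are $0$, and for a general coordinate, respectively, define
\[
z_c(\eps,h,\omega):=\sum_i\eps^{n_0(c)-i}\,\Psi_{c,i}(\omega)(h),\qquad
\bZ_c(\eps,h_1,\dots,h_m,\omega):=\eps^{n_0(c)}\Psi_c(\omega)(0,h_1,\dots,h_m).
\]
The pair $(v_0,\tilde u)(\eps,h,\omega)$ is the sum of the $z_c$ that correspond to the $y_j$. For $\eps\ne0$ we have $z_c=\eps^{n_0(c)}\Psi_c(\omega)(h/\eps)$. So in both cases the model is a limit of dilated admissible models, and is admissible. Properties (i)--(iii) of Proposition~\ref{p:shift} and the bounds on $\bZ$ now follow from Steps 2 and 3.

It remains to check \eqref{e:natural}. At scale $\delta$, sum \eqref{e:forest} over all labellings. By multilinearity, both sides equal the sum of the terms
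\[
\Lambda_0(\zeta,\dots,\zeta)\prod_{j\ge1}(p_0\eps)^{|b_j|}\,\E\,\Lambda_j(\xi,\dots,\xi),\qquad\zeta:=p_0\eps\,\omega+\sum_{l\ge1}p_lh_l .
\]
The identity passes to the limit on $\Omega_0$.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AGV} V.~I. Arnold, S.~M. Gusein-Zade, A.~N. Varchenko. \emph{Singularities of Differentiable Maps, Vol.~II}. Birkh\"auser, 1988.
\bibitem{At} M.~F. Atiyah. Resolution of singularities and division of distributions. \emph{Comm. Pure Appl. Math.} 23 (1970).
\bibitem{Az} R.~Azencott. Formule de Taylor stochastique et d\'eveloppement asymptotique d'int\'egrales de Feynman. Lecture Notes in Math. 921, Springer, 1982.
\bibitem{BH} I.~Bailleul, M.~Hoshino. A tourist's guide to regularity structures and singular stochastic PDEs. arXiv:2006.03524.
\bibitem{BHT} I.~Bailleul, M.~Hoshino, R.~Takano. Transportation cost inequalities for singular SPDEs. arXiv:2511.19216.
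\bibitem{BA} G.~Ben Arous. M\'ethodes de Laplace et de la phase stationnaire sur l'espace de Wiener. \emph{Stochastics} 25 (1988).
\bibitem{BGN} W.~Bertram, H.~Gl\"ockner, K.-H. Neeb. Differential calculus over general base fields and rings. \emph{Expo. Math.} 22 (2004).
\bibitem{Bog} V.~I. Bogachev. \emph{Gaussian Measures}. American Mathematical Society, 1998.
\bibitem{Bol} E.~Bolthausen. Laplace approximations for sums of independent random vectors II. Degenerate maxima and manifolds of maxima. \emph{Probab. Theory Related Fields} 76 (1987).
\bibitem{BCCH} Y.~Bruned, A.~Chandra, I.~Chevyrev, M.~Hairer. Renormalising SPDEs in regularity structures. \emph{J. Eur. Math. Soc.} 23 (2021).
\bibitem{BHZ} Y.~Bruned, M.~Hairer, L.~Zambotti. Algebraic renormalisation of regularity structures. \emph{Invent. Math.} 215 (2019).
\bibitem{CFG} G.~Cannizzaro, P.~K. Friz, P.~Gassiat. Malliavin calculus for regularity structures: the case of gPAM. \emph{J. Funct. Anal.} 272 (2017).
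\bibitem{CH} A.~Chandra, M.~Hairer. An analytic BPHZ theorem for regularity structures. arXiv:1612.08138.
\bibitem{ER1} R.~S. Ellis, J.~S. Rosen. Asymptotic analysis of Gaussian integrals I. Isolated minimum points. \emph{Trans. Amer. Math. Soc.} 273 (1982).
\bibitem{ER2} R.~S. Ellis, J.~S. Rosen. Asymptotic analysis of Gaussian integrals II. Manifold of minimum points. \emph{Comm. Math. Phys.} 82 (1981).
\bibitem{FK} P.~K. Friz, T.~Klose. Precise Laplace asymptotics for singular stochastic PDEs: The case of 2D gPAM. \emph{J. Funct. Anal.} 283 (2022). arXiv:2103.00028.
\bibitem{FO} P.~K. Friz, H.~Oberhauser. A generalized Fernique theorem and applications. \emph{Proc. Amer. Math. Soc.} 138 (2010).
\bibitem{GST} B.~Gess, K.~Seong, P.~Tsatsoulis. Low temperature expansion for the Euclidean $\Phi^4_2$-measure. arXiv:2404.14539.
\bibitem{Hai} M.~Hairer. A theory of regularity structures. \emph{Invent. Math.} 198 (2014).
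\bibitem{HS} M.~Hairer, R.~Steele. The BPHZ theorem for regularity structures via the spectral gap inequality. \emph{Arch. Ration. Mech. Anal.} 248 (2024).
\bibitem{HW} M.~Hairer, H.~Weber. Large deviations for white-noise driven, nonlinear stochastic PDEs in two and three dimensions. \emph{Ann. Fac. Sci. Toulouse Math.} 24 (2015).
\bibitem{In} Y.~Inahama. Laplace approximation for rough differential equation driven by fractional Brownian motion. \emph{Ann. Probab.} 41 (2013).
\bibitem{IK} Y.~Inahama, H.~Kawabi. Asymptotic expansions for the Laplace approximations for It\^o functionals of Brownian rough paths. \emph{J. Funct. Anal.} 243 (2007).
\bibitem{Kal} A.~A. Kalinichenko. Differentiability of the solution to an SPDE with respect to the model for the associated regularity structure. arXiv:2611.28730.
\bibitem{Kl} T.~Klose. The constant coefficient in precise Laplace asymptotics for gPAM. arXiv:2202.03358.
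\bibitem{KS} S.~Kusuoka, D.~W. Stroock. Asymptotics of certain Wiener functionals with degenerate extrema. \emph{Comm. Pure Appl. Math.} 47 (1994).
\bibitem{Schi} M.~Schilder. Some asymptotic formulas for Wiener integrals. \emph{Trans. Amer. Math. Soc.} 125 (1966).
\bibitem{Sch} P.~Sch\"onbauer. Malliavin calculus and density for singular stochastic partial differential equations. arXiv:1809.03570.
\end{thebibliography}

\end{document}
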